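\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\title{Hagendorf orders in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\conc}{{}^\frown}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We settle a problem of Hagendorf by constructing, in ZFC, a linear order that
is not a well-order, is strictly indecomposable to the right, and embeds every
strictly smaller order in a proper initial segment. We show that such an order
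can be a set of reals, and that it cannot be $\sigma$-scattered.
\end{abstract}
\maketitle

\tableofcontents

\section{The problem and its history}

An indecomposable ordinal has two features that can be stated in terms of
embeddings alone. It embeds in all its non-empty final segments, but in no
proper initial segment; and every strictly smaller order embeds in one of its
proper initial segments. Hagendorf asked in the 1970s (see
\cite[p.~27]{hagendorf}) whether a linear order with these features must be a
well-order. Counterexamples are called \emph{Hagendorf orders}. Galvin showed
that none is countable. Larson (\cite{larson}) showed that none is scattered,
and singled out two remaining cases: sets of reals and $\sigma$-scattered
orders.

Recently Schilhan and Weinert (\cite{SW}) proved that Hagendorf orders
consistently exist. They obtain examples from Baumgartner's axiom and,
following an observation of Ervin, from a minimal Countryman line; they obtain
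sets of reals from $\diamondsuit$ and from PFA. They also show that the
non-existence of Hagendorf orders would have large cardinal strength. Two
questions are left open in their paper. Does ZFC alone give a Hagendorf order?
Is there a $\sigma$-scattered one?

We answer both. For the first, like Camerlo, Carroy and Marcone
(\cite{CCM}), we complete an order, record which elements of the completion are
points and which are gaps, and turn injections around into order preserving
surjections. In \cite{CCM} continuity is what prevents such a surjection from
sending a point to a gap. Here we place the gaps so that continuity forces an
unwanted embedding to send a point to a gap. Deleting any dense set of points
will remove this obstruction.

Section \ref{background} collects what we need on linear orders, dual maps and
Hagendorf orders. In Section \ref{reals} we prove in ZFC that there is a
Hagendorf set of reals, and indeed $2^{2^{\aleph_0}}$ pairwise incomparable ones
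(Theorem \ref{main}). In Section \ref{sigma} we prove that no
$\sigma$-scattered order is Hagendorf (Theorem \ref{nosigma}).

\section{Background}\label{background}

\subsection{On linear orders}

All orders are linear, and $\cont=2^{\aleph_0}$.

\begin{definitions}~
\begin{itemize}
\item We write $K\preceq L$ if $K$ embeds in $L$; otherwise $L$ \emph{omits}
  $K$. We write $K\equiv L$ if $K\preceq L\preceq K$, and $K\prec L$ if
  $K\preceq L$ and $K$ omits $L$.
\item $K^\star$ is the reverse of $K$. An \emph{$X$-sum} is a lexicographic sum
  $\sum_{i\in X}L_i$, and $KX$ is the $X$-sum of copies of $K$.
\item An order is \emph{scattered} if it omits the order $\eta$ of the
  rationals, \emph{$\sigma$-scattered} if it is a countable union of scattered
  suborders, and \emph{real} if it embeds in $\mathbb R$.
\item A non-empty order $L$ is \emph{indecomposable} if $L=L_0+L_1$ implies
  $L\preceq L_0$ or $L\preceq L_1$. It is \emph{doubling} if $L+L\preceq L$.
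\item A non-empty order is \emph{strictly indecomposable to the right} if it
  embeds in each of its non-empty final segments and in none of its proper
  initial segments. \emph{To the left} is defined symmetrically.
\end{itemize}
\end{definitions}

The following pigeonhole principle will be used often.

\begin{lemma}\label{pigeon}
If $K$ is non-empty, $KY\preceq\sum_{i\in X}L_i$ and $X$ omits $Y$, then
$K\preceq L_i$ for some $i\in X$.
\end{lemma}

\begin{proof}
Otherwise, for each $y\in Y$ the image of the $y$-th copy of $K$ meets two
summands, with indices $i_y<j_y$. Then $y\mapsto i_y$ embeds $Y$ in $X$.
\end{proof}

If $D$ is doubling, iterating an embedding of $D+D$ in $D$ gives
$D\omega\preceq D$ and $D\omega^\star\preceq D$. By Lemma \ref{pigeon}, $D$ is
then indecomposable. The next lemma is classical.

\begin{lemma}\label{trichotomy}
If $L$ is indecomposable and not doubling, then $L\equiv L'$ for some $L'$ that
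is strictly indecomposable to the right or to the left.
\end{lemma}

\begin{proof}
Assume $|L|>1$. Let $L_0$ be the set of $x$ such that
$\left]{\leftarrow},x\right]$ omits $L$, and $L_1$ the set of $x$ such that
$\left[x,{\rightarrow}\right[$ omits $L$. These sets are disjoint by
indecomposability. If $x$ were in neither then, as $L$ is not doubling,
$\left]{\leftarrow},x\right[$, $\{x\}$ and $\left]x,{\rightarrow}\right[$ would
all omit $L$, which is impossible. So $L=L_0+L_1$, and by symmetry we may assume
$L\preceq L_0$. The proper initial segments of $L_0$ omit $L$, hence its
non-empty final segments embed $L$.
\end{proof}

Section \ref{sigma} relies on two theorems. The first is due to Hausdorff (see
\cite[Chapter 5]{rosenstein}) and the second to Laver (\cite{laver}).

\begin{theorem}\label{hausdorff}
The non-empty scattered orders form the least class that contains the
singletons and is closed under $\gamma$-sums and $\gamma^\star$-sums for all
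ordinals $\gamma>0$.
\end{theorem}

\begin{theorem}\label{laver}
The $\sigma$-scattered orders are well-quasi-ordered by $\preceq$. In
particular, every non-empty class of them has a $\prec$-minimal member.
\end{theorem}

\subsection{On completions and dual maps}

Let $\N=\Z^\omega$, ordered lexicographically. For $s\in\Z^{<\omega}$, the
\emph{cylinder} $N_s$ is the set of sequences extending $s$. The cylinders form
a basis for the order topology. It is well known that $\N$ is order isomorphic
to the set of irrationals in $[0,1]$, and we identify the two. Thus every dense
$A\subseteq\N$ has $[0,1]$ as its completion with end-points, and its gaps are
the elements of $\left]0,1\right[\setminus A$.

The map $g$ in the next proof is the dual map of \cite{CCM}.

\begin{lemma}\label{dual}
Let $A\subseteq\N$ be dense and let $e:A\to\N$ be strictly monotone. There are a
cocountable set $G\subseteq\N$ and a Borel map $\bar e:G\to\N$ that agrees with
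$e$ on $A\cap G$.
\end{lemma}

\begin{proof}
Composing with the coordinatewise negation of $\Z^\omega$ if necessary, we may
assume that $e$ is increasing. Define $g:[0,1]\to[0,1]$ by
\[
g(y)=\sup\{a\in A\mid e(a)\leq y\},
\]
where $\sup\emptyset=0$. Then $g$ is order preserving and $g(e(a))=a$ for all
$a\in A$. Its range is dense, so it is continuous and onto. Its fibres are
disjoint intervals. Only countably many of them are non-degenerate, and only
countably many contain a rational. Let $G$ be the set of $x\in\N$ whose fibre
consists of a single element of $\N$, and call this element $\bar e(x)$. The map
$\bar e$ is increasing, hence Borel, and it agrees with $e$ on $A\cap G$.
\end{proof}

\subsection{Hagendorf orders: definition and first properties}

\begin{definition}[\cite{SW}]
An order $H$ is \emph{Hagendorf} if it is strictly indecomposable to the right,
every $B\prec H$ satisfies $B+1\preceq H$, and $H$ is not a well-order.
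\end{definition}

A Hagendorf order has no maximum, so its cofinality is an infinite regular
cardinal.

\begin{facts}\label{basic}
Let $H$ be Hagendorf and $\kappa=\cof(H)$.
\begin{enumerate}
\item $B\prec H$ if and only if $B+1\preceq H$.
\item Every $\kappa$-sum of orders $\prec H$ embeds in $H$. Every finite sum of
  such orders is $\prec H$.
\item If a family of orders $\prec H$ has no upper bound $\prec H$, then some
  $\kappa$-sum of its members is $\equiv H$.
\end{enumerate}
\end{facts}

\begin{proof}
(1) is immediate. For (2), each $B\prec H$ embeds boundedly in every non-empty
final segment of $H$, so the summands can be placed one after another. For (3),
let $(x_\xi)_{\xi<\kappa}$ be cofinal in $H$, and choose $B_\xi$ in the family
not embedding in $\left]{\leftarrow},x_\xi\right]$. Then
$\sum_{\xi<\kappa}B_\xi$ embeds in $H$, but in no proper initial segment of $H$.
\end{proof}

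The next lemma is the argument that Ervin applied to minimal Countryman lines
(see \cite{SW}).

\begin{lemma}\label{ervin}
Suppose that $A$ is doubling, that $A^\star$ omits $A$, and that every
$B\prec A$ embeds in $A^\star$. Then $H=(A+A^\star)\omega$ is Hagendorf.
\end{lemma}

\begin{proof}
The hypotheses also hold with $A$ and $A^\star$ exchanged. The order $H$
contains $\omega^\star$ and embeds in all its non-empty final segments. An
embedding of $H$ in a proper initial segment would send a final segment of $H$
into a single copy of $A$ or of $A^\star$, which is impossible.

Let $B\subseteq H$, and let $B_n$ and $B_n'$ be its traces on the $n$-th copies
of $A$ and $A^\star$. If $A\preceq B_n$ for infinitely many $n$ and
$A^\star\preceq B'_n$ for infinitely many $n$, then $H\preceq B$. Suppose instead
that $B_n\prec A$ for all $n\geq m$; the other case is symmetric. Then
\[
B\preceq (A+A^\star)m+A^\star\omega\preceq (A+A^\star)m+A^\star,
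\]
and so $B+1\preceq H$.
\end{proof}

\section{Hagendorf sets of reals}\label{reals}

We build a dense set $A\subseteq\N$ as in Lemma \ref{ervin}. Its trace on each
cylinder will be a copy of $A$. For each countable dense $D\subseteq A$ there
will be a continuous decreasing injection that sends $A\setminus D$ into $A$ and
sends $D$ to gaps of $A$.

\subsection{A family of continuous injections}

\begin{definitions}~
\begin{itemize}
\item A \emph{prefix map} is a map $N_s\to N_{s'}$ of the form
  $s\conc z\mapsto s'\conc z$. It is an increasing homeomorphism.
\item We write $x\sim y$ if some prefix map sends $x$ to $y$. This is a Borel
  equivalence relation with countable classes. A union of classes is called
  \emph{invariant}.
\end{itemize}
\end{definitions}

Invariant sets as a source of self-similar orders also appear in \cite{ervin}.

Fix an injection $(u,v)\mapsto\langle u,v\rangle\in\Z$, defined on pairs of
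non-empty finite sequences of integers of equal length, that is strictly
decreasing in the last entry of $v$ when all other entries are fixed. To get
one, split $\Z$ into infinitely many sets of order type $\Z$ and use a different
set for each choice of the other entries. For $t\in\N$ define $f_t:\N\to\N$ by
\[
f_t(x)(n)=\langle t|_{n+1},\,x|_{n+1}\rangle .
\]
Let $W$ be the set of those $y$ such that $y\sim f_t(x)$ for some $t$ and $x$.

\begin{fact}\label{codes}
Each $f_t$ is continuous and strictly decreasing. The set $W$ is invariant,
Borel and meagre. Each $y\in W$ satisfies $y\sim f_t(x)$ for a unique pair
$(t,x)$, which we denote by $(\tau(y),\pi(y))$. The maps $\tau$ and $\pi$ are
Borel.
\end{fact}

\begin{proof}
If $x<x'$ first differ at $n$, then so do $f_t(x)$ and $f_t(x')$, and
$f_t(x)(n)>f_t(x')(n)$. Continuity is clear.

We have $y\in W$ exactly when, for some $m$, the entries $y(m),y(m+1),\dots$
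code pairs $(u_0,v_0),(u_1,v_1),\dots$, each extending the previous one by one
term. In that case $t=\bigcup_j u_j$ and $x=\bigcup_j v_j$. For fixed $m$ this
condition defines a closed nowhere dense set, on which $t$ and $x$ depend
continuously on $y$.
\end{proof}

\subsection{Choosing the points and the gaps}

The next lemma is a diagonalization in the style of Dushnik and Miller
(\cite{DM}) and Sierpi\'nski (\cite{sierpinski}). It is the only transfinite
construction we need, and it does not refer to the order.

\begin{lemma}\label{seeds}
There are pairwise disjoint invariant sets $S_\xi\subseteq\N\setminus W$, for
$\xi<\cont$, and a set $P\subseteq\N$ of size $\cont$ disjoint from
$S=\bigcup_{\xi<\cont}S_\xi$, such that for every $\xi$:
\begin{enumerate}
\item $S_\xi$ meets every uncountable Borel subset of $\N\setminus W$; in
  particular it is dense and non-meagre;
\item if $G\subseteq\N$ and $g:G\to\N$ are Borel and
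  $g(S_\xi\cap G)\subseteq S\cup P$, then
  $\{g(x)\mid x\in S_\xi\cap G,\ g(x)\not\sim x\}$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Borel maps $g$ from a Borel subset of $\N\setminus W$ to $\N$ that
have uncountable range and satisfy $g(x)\not\sim x$ everywhere. List as
$(\xi_\nu,g_\nu)_{\nu<\cont}$ all pairs made of an ordinal below $\cont$ and
such a map.

We choose points $x_\nu,y_\nu,p_\nu$ by recursion on $\nu$, all pairwise
inequivalent, with $g_\nu(x_\nu)=y_\nu$. At stage $\nu$, let $Y$ be the union of
the classes of the points already chosen, so that $|Y|<\cont$. The range of
$g_\nu$ is an uncountable analytic set, hence has size $\cont$
(\cite[Theorem 29.1]{kechris}). Pick $y_\nu$ in this range and outside
$Y\cup g_\nu(Y)$, and let $x_\nu$ be a preimage of $y_\nu$. Then $x_\nu\notin Y$
and $x_\nu\not\sim y_\nu$. Pick $p_\nu\notin Y$ inequivalent to both.

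Let $S_\xi$ be the union of the classes of the $x_\nu$ with $\xi_\nu=\xi$, and
let $P=\{p_\nu\mid\nu<\cont\}$. No $y_\nu$ belongs to $S\cup P$.

For (1), if $G\subseteq\N\setminus W$ is Borel and uncountable and $t\in\N$,
then $(\xi,f_t|_G)$ is on the list. For (2), restrict $g$ to the Borel set
$\{x\in G\setminus W\mid g(x)\not\sim x\}$. If this restriction had uncountable
range, it would be listed together with $\xi$ at some stage $\nu$. Then
$x_\nu\in S_\xi\cap G$ and $g(x_\nu)=y_\nu\notin S\cup P$, a contradiction.
\end{proof}

Fix a map $t\mapsto D_t$ from $P$ onto the set of all countable dense subsets of
$\N$.

\begin{definition}\label{defA}
For a non-empty $I\subseteq\cont$, let $A_I$ be the least invariant set
$A\subseteq\N$ that contains $\bigcup_{\xi\in I}S_\xi$ and satisfies
\[
t\in P,\quad D_t\subseteq A,\quad x\in A\setminus D_t
\quad\Longrightarrow\quad f_t(x)\in A .
\]
\end{definition}

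The least such set exists because these conditions hold of $\N$ and are
preserved by intersections. By minimality, $I\subseteq J$ implies
$A_I\subseteq A_J$.

\begin{lemma}\label{decode}
Let $A=A_I$ and $y\in A$.
\begin{enumerate}
\item If $y\notin W$, then $y\in S_\xi$ for some $\xi\in I$.
\item If $y\in W$ and $t=\tau(y)$, then $t\in P$, $D_t\subseteq A$ and
  $\pi(y)\in A\setminus D_t$.
\item The sequence $y,\pi(y),\pi^2(y),\dots$ leaves $W$ after finitely many
  steps.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of those $y\in A$ that satisfy (1)--(3) is invariant, since $\tau$ and
$\pi$ are constant on classes. It contains $S_\xi$ for $\xi\in I$, since
$S_\xi\cap W=\emptyset$. It satisfies the implication in Definition \ref{defA},
since $\tau(f_t(x))=t$ and $\pi(f_t(x))=x$. So it is all of $A$.
\end{proof}

In particular, $f_t$ sends both the elements of $D_t$ and the elements of
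$\N\setminus A$ to gaps of $A$.

\subsection{The monotone maps between the sets $A_I$}

\begin{prop}\label{rigid}
Let $e:A_I\to A_J$ be strictly monotone. Then $I\subseteq J$. If $I=J$, there is
a cylinder $U$ such that $e$ agrees with a prefix map on $A_I\cap U$.
\end{prop}

\begin{proof}
Fix $\xi\in I$ and take $\bar e:G\to\N$ from Lemma \ref{dual}. For $k\in\omega$,
let $G_k$ be the Borel set of those $x\in G$ such that $\pi^j\bar e(x)\in W$ for
all $j<k$ and $\pi^k\bar e(x)\notin W$. By Lemma \ref{decode}, the sets $G_k$
cover $S_\xi\cap G$, and for $x\in S_\xi\cap G_k$ we have
\[
\tau\pi^j\bar e(x)\in P\quad(j<k),\qquad
\pi^k\bar e(x)\in\bigcup_{\zeta\in J}S_\zeta .
\]

Apply Lemma \ref{seeds}.2 to each of these countably many Borel maps. No element
of $P$ is equivalent to an element of $S_\xi$. Hence the set $T$ of all values
$\tau\pi^j\bar e(x)$, for $j<k<\omega$ and $x\in S_\xi\cap G_k$, is countable.
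By Lemma \ref{decode}.2, $D_t\subseteq A_J$ for all $t\in T$. We also get a
countable set $E$ such that, for every $k$ and every $x\in S_\xi\cap G_k$, the
point $\pi^k\bar e(x)$ is in $E$ or is equivalent to $x$.

Call \emph{word} any partial map
\[
w=h_k\circ f_{t_k}\circ\dots\circ h_1\circ f_{t_1}\circ h_0,
\]
where $k\geq0$, the $h_j$ are prefix maps and the $t_j$ belong to $T$. There are
countably many words, and each is continuous with open domain.

For $x\in S_\xi\cap G_k$, the definition of $\tau$ and $\pi$ shows that $e(x)$
is the image of $\pi^ke(x)$ under a word. As $e$ is injective, the case
$\pi^ke(x)\in E$ therefore occurs for only countably many $x$. So for all but
countably many $x\in S_\xi$ we have $x\in G_k$ and $\pi^ke(x)\sim x$ for some
$k$. The existence of one such $x$ shows that $\xi\in J$, which proves the first
assertion. Moreover, each such $x$ satisfies $e(x)=w(x)$ for some word $w$.

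Since $S_\xi$ is non-meagre, there is a single word $w$ for which
$M=\{x\in S_\xi\mid e(x)=w(x)\}$ is dense in some cylinder $U$. Shrinking $U$,
we may assume that it lies in the domain of $w$. Given $a\in A_I\cap U$, take
sequences $x_n<a<x'_n$ in $M$ converging to $a$. By monotonicity, $e(a)$ lies
between $w(x_n)$ and $w(x'_n)$, and both sequences converge to $w(a)$. Hence
$e=w$ on all of $A_I\cap U$.

Now let $I=J$ and suppose that $w$, written as above, has $k\geq1$. The open set
$h_0(U)$ contains some $d\in D_{t_1}$. Since $D_{t_1}\subseteq A_I$ and $A_I$ is
invariant, $a=h_0^{-1}(d)$ belongs to $A_I\cap U$. By Lemma \ref{decode}.2,
$f_{t_1}(d)$ is a gap of $A_I$. Prefix maps and the maps $f_t$ send
$\N\setminus A_I$ into itself, so $w(a)$ is a gap too. This contradicts
$w(a)=e(a)\in A_I$. Thus $w=h_0$.
\end{proof}

This gives the solution of Hagendorf's problem.

\begin{theorem}\label{main}
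For every non-empty $I\subseteq\cont$, the order $H_I=(A_I+A_I^\star)\omega$ is
real and Hagendorf. Moreover, $H_I\preceq H_J$ if and only if $I\subseteq J$. In
particular, there are $2^{\cont}$ pairwise incomparable real Hagendorf orders.
\end{theorem}

\begin{proof}
Let $A=A_I$. By invariance, $A\cap N_s$ is isomorphic to $A$ for every $s$, so
$A$ is doubling. By Proposition \ref{rigid} there is no strictly decreasing map
from $A$ to $A$, that is, $A^\star$ omits $A$.

Let $B\subseteq A$ omit $A$. Then $B$ contains none of the sets $A\cap N_s$, so
$A\setminus B$ is dense in $\N$. Choose $t\in P$ with
$D_t\subseteq A\setminus B$. By Definition \ref{defA}, $f_t$ maps $B$ into $A$,
and hence $B\preceq A^\star$. Lemma \ref{ervin} now shows that $H_I$ is
Hagendorf. It is real because it is an $\omega$-sum of real orders.

If $I\subseteq J$, then $A_I\subseteq A_J$ and so $H_I\preceq H_J$. Conversely,
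an embedding of $H_I$ in $H_J$ sends the first copy of $A_I$ into finitely many
summands. Being indecomposable, $A_I$ then embeds in $A_J$ or in $A_J^\star$,
and Proposition \ref{rigid} gives $I\subseteq J$. Finally, $\cont$ has
$2^\cont$ subsets that are pairwise incomparable under inclusion.
\end{proof}

The orders $H_I$ have size $\cont$. In ZFC this cannot be lowered to $\aleph_1$
for real orders, since under Baumgartner's axiom no real order of size
$\aleph_1$ is Hagendorf (\cite{SW}).

\section{The case of $\sigma$-scattered orders}\label{sigma}

\subsection{Doubling orders}

We first show that no pair of $\sigma$-scattered orders behaves like $A_I$ and
$A_I^\star$. Lemmas \ref{small} and \ref{doubling} are close to the analysis of
the orders $\eta_{\alpha\beta}$ in \cite{laver}; we prove them in the form we
need.

\begin{definitions}~
\begin{itemize}
\item Given infinite regular cardinals $\lambda$ and $\rho$, an order is
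  \emph{$(\lambda,\rho)$-small} if it is $\sigma$-scattered and omits
  $\lambda^\star$ and $\rho$.
\item Given a doubling order $D$, let $l(D)$ be the least ordinal $\gamma$ such
  that $D$ omits $D\gamma^\star$, and $r(D)$ the least $\gamma$ such that $D$
  omits $D\gamma$.
\end{itemize}
\end{definitions}

Both $l(D)$ and $r(D)$ are uncountable regular cardinals. Indeed, they exceed
$\omega$ and are limit ordinals because $D$ is doubling. Also, if $\gamma$ is
a limit and $D\delta\preceq D$ for all $\delta<\gamma$, then
$D\gamma\preceq D\cof(\gamma)$, and likewise for the reverses.

\begin{lemma}\label{small}
Let $X$ be $(\lambda,\rho)$-small, with $\mu=\max(\lambda,\rho)$ uncountable.
Then $|X|<\mu$. If $X$ is scattered, it omits $\gamma$ and $\gamma^\star$ for
some $\gamma<\mu$.
\end{lemma}

\begin{proof}
It is enough to treat scattered $X$, and we use induction along Theorem
\ref{hausdorff}. Suppose that $X$ is a $\delta$-sum or a $\delta^\star$-sum of
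non-empty orders satisfying the conclusion. Then $\delta<\mu$. By regularity
$|X|<\mu$, and a single $\gamma<\mu$ works for all summands. By Lemma
\ref{pigeon}, $X$ omits $\gamma(\delta+\omega)$ and its reverse.
\end{proof}

\begin{lemma}\label{doubling}
Let $D$ be doubling.
\begin{enumerate}
\item $DX\preceq D$ for every $(l(D),r(D))$-small $X$.
\item If $X$ is scattered, every $X$-sum of orders omitting $D$ omits $D$.
\item Every non-empty order $L$ is an $X$-sum of non-empty orders omitting $D$,
  for some $X$ with the following property: for each infinite cardinal $\gamma$,
  if $\gamma\preceq X$ then $D\gamma\preceq L$, and if $\gamma^\star\preceq X$
  then $D\gamma^\star\preceq L$.
\item If $D$ is $\sigma$-scattered, it is an $X$-sum of orders $\prec D$ for
  some $(l(D),r(D))$-small $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For scattered $X$ this follows by induction along Theorem \ref{hausdorff}.
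In general, write $X$ as an increasing union of scattered sets $X_n$, with
$X_0=\emptyset$. Let $\Pi_n$ be the partition of $X$ into the singletons of
$X_n$ and the maximal convex subsets of $X$ disjoint from $X_n$. With its
natural order, $\Pi_n$ is scattered and embeds in $X$. Moreover $\Pi_{n+1}$
refines $\Pi_n$.

By the scattered case we can assign, recursively in $n$, a copy of $D$ inside
$D$ to each member of $\Pi_n$. We do this so that the copies are ordered like
$\Pi_n$, and so that the copy assigned to a member of $\Pi_{n+1}$ lies inside
the copy assigned to the member of $\Pi_n$ containing it. For $x\in X$, take the
copy assigned to $\{x\}$ at the first $n$ with $x\in X_n$. These copies form a
suborder of type $DX$.

(2) By (1) we have $D\eta\preceq D$. Apply Lemma \ref{pigeon} with $Y=\eta$.

(3) Declare $x,y\in L$ equivalent if the closed interval between them omits $D$.
As $D$ is infinite and indecomposable, this is an equivalence relation with
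convex classes. The classes omit $D$ because $1+D+1\preceq D$. Let $X$ be the
quotient. If $(x_\xi)_{\xi<\gamma}$ is a monotone sequence of pairwise
inequivalent points, the intervals with end-points $x_{2\xi}$ and $x_{2\xi+1}$
are disjoint and each embeds $D$.

(4) Apply (3) with $L=D$, and note that $X\preceq D$.
\end{proof}

\begin{lemma}\label{escape}
If $D$ is doubling and $\sigma$-scattered, then $D$ omits $B\,r(D)$ for some
$B\prec D$.
\end{lemma}

\begin{proof}
Write $D=\sum_{i\in X}D_i$ as in Lemma \ref{doubling}.4. By Lemma \ref{small},
$|X|<r(D)$ or $|X|<l(D)$. Rearrange the $D_i$ into a sum $C$ indexed by $|X|$ in
the first case and by $|X|^\star$ in the second. Then $C\preceq D$, and $C$
omits $D$ by Lemma \ref{doubling}.2. Clearly $D\preceq CX$.

Suppose that $B\,r(D)\preceq D$ for all $B\prec D$. Since $X$ omits $r(D)$,
Lemma \ref{pigeon} shows that every $B\prec D$ embeds in $C$. By Lemma
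\ref{doubling}.2, this applies to $B=C\gamma$ for $\gamma<r(D)$ and to
$B=C\gamma^\star$ for $\gamma<l(D)$. So $C$ is doubling, with $r(C)\geq r(D)$
and $l(C)\geq l(D)$. Lemma \ref{doubling}.1 gives $D\preceq CX\preceq C$, a
contradiction.
\end{proof}

\begin{prop}\label{twins}
Let $D$ and $E$ be doubling and $\sigma$-scattered. If every order $\prec D$
embeds in $E$ and every order $\prec E$ embeds in $D$, then $D$ and $E$ are
comparable.
\end{prop}

\begin{proof}
Suppose not. Then $B\prec D$ is equivalent to $B\prec E$. If $r(D)=r(E)$, we may
assume $l(D)\leq l(E)$, and parts (4) and (1) of Lemma \ref{doubling} give
$D\preceq E$. So we may assume $r(D)<r(E)$. For every $B\prec D$, the order
$B\,r(D)$ embeds in $E$, and it omits $E$ by Lemma \ref{doubling}.2. Hence it
embeds in $D$, contrary to Lemma \ref{escape}.
\end{proof}

\begin{lemma}\label{base}
Let $B$ be $\sigma$-scattered and let $\gamma$ be an infinite ordinal. Suppose
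that $B$ omits $B\gamma$, while $C\gamma\preceq B$ for every $C\prec B$. Then
$B$ is equivalent under $\equiv$ to a well-order, to a Hagendorf order, or to
the reverse of a Hagendorf order.
\end{lemma}

\begin{proof}
We may assume $|B|>1$, so that $\omega\preceq B$. By Lemma \ref{escape}, $B$ is
not doubling. If $B$ is indecomposable, then by Lemma \ref{trichotomy} we may
assume that it is strictly indecomposable to the right or to the left. Every
$C\prec B$ satisfies $1+C+1\preceq B$. So in the first case $B$ is a well-order
or is Hagendorf, and in the second case $B^\star$ is Hagendorf.

Suppose now that $B$ is not indecomposable. By induction along $\prec$ (Theorem
\ref{laver}), we can write $B=B_1+\dots+B_k$ with each $B_j\prec B$
indecomposable. For every $C\prec B$ we have $C\omega\preceq B$, and hence
$C\omega\preceq B_j$ for some $j$. It follows that the $\preceq$-maximal orders
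among $B_1,\dots,B_k$ are doubling. They are not all equivalent, since otherwise
$B$ would embed in one of them. Let $D$ and $E$ be two incomparable ones.

Given $C\prec D$, one of $C+E$ and $E+C$ embeds in $B$. It omits $D$, so it is
$\prec B$, and therefore it embeds in some $B_j$. By maximality $B_j\equiv E$,
so $C\preceq E$. The same holds with $D$ and $E$ exchanged, which contradicts
Proposition \ref{twins}.
\end{proof}

\subsection{Extending Larson's theorem}

The cardinals $\lambda$ and $\rho$ in the next proof play the role of the two
cardinals in the proof of Larson's theorem given in \cite{SW}.

\begin{theorem}\label{nosigma}
No $\sigma$-scattered order is Hagendorf.
\end{theorem}

\begin{proof}
Suppose otherwise. By Theorem \ref{laver} there is a minimal $\sigma$-scattered
$H$ such that $H$ or $H^\star$ is Hagendorf. Reversing it if necessary, we may
assume that $H$ is Hagendorf. Let $\kappa=\cof(H)$.

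\medskip\noindent\emph{Claim 1. There are no $B\prec H$ and no ordinal $\theta$
with $B\theta\equiv H$.}

Otherwise take the least possible $\theta$, and a minimal $B$ for this $\theta$.
Then $B\gamma\prec H$ for all $\gamma<\theta$. By Fact \ref{basic}.2, $\theta$
is infinite and closed under addition. It is also closed under multiplication.
Indeed, if $\gamma,\delta<\theta\leq\gamma\delta$, division by $\gamma$ gives
$\theta=\gamma\delta'$ with $\delta'\leq\delta$. Then
$(B\gamma)\delta'\equiv H$, against the choice of $\theta$.

Let $C\prec B$. By the minimality of $B$ we have $C\theta\prec H$, so
$C\theta\preceq B\delta$ for some $\delta<\theta$. If $\theta$ is regular, a
final segment of $C\theta$ goes into a single copy of $B$. So
$C\theta\preceq B$, and Lemma \ref{base} applies with $\gamma=\theta$.

If $\theta$ is singular, then $(C\gamma)(\delta+1)\preceq B\delta$ for every
$\gamma<\theta$, so $C\gamma\preceq B$ by Lemma \ref{pigeon}. On the other hand
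$B$ omits $B\gamma$ for some infinite $\gamma<\theta$, since otherwise
$B\cof(\theta)\equiv H$. Thus Lemma \ref{base} applies again.

Its conclusion is impossible: if $B$ is a well-order then so is $H$, and the
other two alternatives contradict the minimality of $H$. This proves the claim.

\medskip
It follows that no $B\prec H$ embeds all the orders $\prec H$, for we would then
have $H\preceq B\kappa\preceq H$.

Let $\rho$ be the least infinite regular cardinal such that $H$ omits $B\rho$
for some $B\prec H$. Define $\lambda$ in the same way, using $B\lambda^\star$.
Adding the two witnesses, we get $B_0\prec H$ such that $H$ omits both $B_0\rho$
and $B_0\lambda^\star$. By Fact \ref{basic}.2, $\rho>\kappa$. Put
$\mu=\max(\lambda,\rho)$, and write \emph{small} for $(\lambda,\rho)$-small.
Call an order \emph{admissible} if it is $\gamma$ for some $0<\gamma<\rho$, or
$\gamma^\star$ for some $0<\gamma<\lambda$.

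\medskip\noindent\emph{Claim 2. Let $B\prec H$ be non-empty and let $Y$ be
admissible. Then $BY\prec H$. Moreover, if $X$ omits $Y$ then $BX$ omits $H$.}

For a given $Y$, the second assertion follows once the first is known for all
$B$. Indeed, if $H\preceq BX$, then every $C\prec H$ satisfies $CY\preceq BX$.
So every such $C$ embeds in $B$ by Lemma \ref{pigeon}, which we have just
excluded.

We prove the first assertion for $Y=\gamma<\rho$ by induction on $\gamma$.
Successor steps follow from Fact \ref{basic}.2. If $\gamma$ is a limit, then by
Fact \ref{basic}.3 and Claim 1 the orders $B\delta$, for $\delta<\gamma$, have
an upper bound $C\prec H$. By the choice of $\rho$ we get
$B\gamma\preceq C\cof(\gamma)\preceq H$, and $B\gamma\prec H$ by Claim 1.

For $Y=\gamma^\star$ with $\gamma<\lambda$ we again use induction, and only the
limit step needs an argument. A $\kappa$-sum of orders $B\delta^\star$ has the
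form $BX$, where $X$ omits $\kappa+1$. Since $\kappa+1<\rho$, such a sum omits
$H$ by the case already proved. By Fact \ref{basic}.3, the orders
$B\delta^\star$, for $\delta<\gamma$, have an upper bound $C\prec H$. Hence
$B\gamma^\star\preceq C\cof(\gamma)^\star\preceq H$. Finally
$B\gamma^\star+1\preceq B\gamma^\star$, so $B\gamma^\star\prec H$.

\medskip\noindent\emph{Claim 3. For every non-empty $B\prec H$, the family
$\mathcal C_B$ of all $BX$ with $X$ small and scattered has an upper bound
$\prec H$.}

By the regularity of $\lambda$ and $\rho$, the family $\mathcal C_B$ is closed
under sums with admissible index set, in particular under $\kappa$-sums. By
Lemma \ref{small} every small scattered order omits some admissible order, so
all members of $\mathcal C_B$ omit $H$ by Claim 2. Fact \ref{basic}.3 then shows
that the members of $\mathcal C_B$ that are $\prec H$ have an upper bound
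$C\prec H$.

It remains to see that $BX\prec H$ for every small scattered $X$. We use
induction along Theorem \ref{hausdorff}. If $X=\sum_{i\in Y}X_i$ with $Y$
admissible and $BX_i\prec H$ for all $i$, then $BX\preceq CY\prec H$ by Claim 2.

\medskip\noindent\emph{Claim 4. If $B_0\preceq B\prec H$, there is a doubling
$D$ with $B\preceq D\prec H$, $l(D)=\lambda$ and $r(D)=\rho$.}

Let $D$ be minimal among the upper bounds of $\mathcal C_B$ that are $\prec H$.
We first show:
\begin{itemize}
\item[$(*)$] if $|X|<\mu$ and $X$ omits an admissible order $Y$, then $D$ is not
  equivalent to an $X$-sum of orders $D_i\prec D$.
\end{itemize}
Indeed, by minimality each $D_i$ omits some $C_i\in\mathcal C_B$. The $C_i$ can
be arranged into a sum $C\in\mathcal C_B$, because $|X|$ or $|X|^\star$ is
admissible. All the $D_i$ omit $C$, whereas $CY\in\mathcal C_B$ embeds in $D$.
This contradicts Lemma \ref{pigeon}.

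By $(*)$ with $X=2$, the order $D$ is indecomposable. Suppose that it is
equivalent to an order that is strictly indecomposable to the right, and let
$\nu$ be the cofinality of that order, which is then a $\nu$-sum of orders
$\prec D$. Since $B+1\preceq D$, the argument for Fact \ref{basic}.2 gives
$B\nu\preceq D$. Hence $\nu<\rho$, and $(*)$ fails for $X=\nu$ and $Y=\nu+1$.
Strict indecomposability to the left is excluded in the same way, using
$\lambda$. So $D$ is doubling by Lemma \ref{trichotomy}.

From $B_0\preceq D\prec H$ we get $l(D)\leq\lambda$ and $r(D)\leq\rho$. The
order $X$ given by Lemma \ref{doubling}.4 has size less than $\mu$ by Lemma
\ref{small}, and it omits $l(D)^\star$ and $r(D)$. By $(*)$, neither of these is
admissible. This proves the claim.

\medskip
To conclude, let $D_0$ be given by Claim 4 for $B_0$. By Lemma \ref{doubling}.2,
a $\kappa$-sum of orders omitting $D_0$ omits $D_0$, and therefore omits $H$. By
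Fact \ref{basic}.3, the orders $\prec H$ that omit $D_0$ have an upper bound
$B\prec H$. Let $D_1$ be given by Claim 4 for $B+B_0$.

Apply Lemma \ref{doubling}.3 to $D_0$ and $H$. It writes $H$ as an $X$-sum of
orders that omit $D_0$, all of which embed in $D_1$. The order $X$ embeds in
$H$, so it is $\sigma$-scattered. It omits $\rho$ and $\lambda^\star$, because
$H$ omits $D_0\rho$ and $D_0\lambda^\star$. By Lemma \ref{doubling}.1 we obtain
$H\preceq D_1X\preceq D_1\prec H$, a contradiction.
\end{proof}

\end{document}
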